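# The Clifford–Fourier kernel from one commutator

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the formula for the even-dimensional Clifford–Fourier kernel as a finite sum of Bessel functions. On functions of the form $f+g\,yx$, the Gamma operator is a $2\times2$ first-order operator in the variable $(x,y)$. One commutator shows that differentiation in this variable raises the dimension by two. Every even-dimensional kernel is therefore a derivative of the two-dimensional one, and Taylor's theorem gives both the Bessel formula and the generating function. The same system gives the Laplace-domain formula of Constales, De Bie and Lian in every dimension.

## 1. Results and background

Let $m\ge2$, and let $e_1,\dots,e_m$ generate the complex Clifford algebra with $e_je_k+e_ke_j=-2\delta_{jk}$. Identify $x\in\mathbb R^m$ with $\sum x_je_j$, and put
$$
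u=(x,y),\qquad w=x\wedge y=\sum_{j<k}e_je_k(x_jy_k-x_ky_j),\qquad \rho=|x|^2|y|^2,\qquad v=\sqrt{\rho-u^2}.
$$
Then $xy=-u+w$ and $yx=-u-w$. Multiplying these gives $w^2=-v^2$. The fractional Clifford–Fourier kernel is
$$
K_m^p(x,y)=e^{ip\Gamma_y}e^{-i(x,y)},\qquad 
\Gamma_y=-\sum_{j<k}e_je_k(y_j\partial_{y_k}-y_k\partial_{y_j}),\qquad p\in\mathbb R .
$$
The Clifford–Fourier kernel of [1] is $K_m=K_m^{\pi/2}$. Write $\tilde J_\mu(v)=v^{-\mu}J_\mu(v)$.

The following is the main result of [4] and of [7].

**Theorem 1.** *Let $m=2n+2$ with $n\ge0$. Then $K_m=(-1)^{m/2}\sqrt{\pi/2}\,(A+B+wC)$, where*
$$
\begin{aligned}
A&=\sum_{0\le 2l\le n-1}\frac{n!}{2^l\,l!\,(n-1-2l)!}\,u^{n-1-2l}\,\tilde J_{n-l-1/2}(v),\\
B&=-\sum_{0\le 2l\le n}\frac{n!}{2^l\,l!\,(n-2l)!}\,u^{n-2l}\,\tilde J_{n-l-1/2}(v),\\
C&=-\sum_{0\le 2l\le n}\frac{n!}{2^l\,l!\,(n-2l)!}\,u^{n-2l}\,\tilde J_{n-l+1/2}(v).
\end{aligned}
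$$

This is [4, Theorem 4.3]. The case $4\mid m$ is written out in [7, Theorem 5]. The arXiv version of [7] prints factorials where [4] has Gamma functions of the same arguments. That is a misprint, since it would give $K_4(0,y)=2$.

We also prove the other two principal formulas of [7]: the generating function (Theorems 7 and 8 there) and the Laplace transform (Theorem 3 there).

**Theorem 2.** *For $p\in\mathbb R$ and $a\in\mathbb C$, put $h=iae^{ip}$ and $d=\sin p\,\sqrt{\rho-(u+h)^2}$. Then*
$$
\sum_{n\ge0}\frac{a^n}{n!}K^p_{2n+2}
=e^{-i(u+h)\cos p}\Big(\cos d+(w-h)\sin p\,\frac{\sin d}{d}\Big).
$$
*As in [7], the coefficients of $1$ and $w$ are summed as functions of $u$ and $\rho$.*

**Theorem 3.** *Let $m\ge 2$ be even or odd, $p\in\mathbb R$ and $s>0$. Put $\nu=m/2$, $r=\sqrt{s^2+\rho}$ and $N_\pm=s\cos p\pm ir\sin p+iu$. Then, with principal powers,*
$$
\int_0^\infty e^{-st}t^{\nu-1}K_m^p(tx,y)\,dt
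=\frac{\Gamma(\nu)}{2r}\left(\frac{s+r-ie^{-ip}yx}{(e^{-ip}N_+)^{\nu}}-e^{imp}\,\frac{s-r-ie^{-ip}yx}{(e^{ip}N_-)^{\nu}}\right).
$$
*The identity extends to $\operatorname{Re}s>0$ by analytic continuation.*

### Earlier proofs

Brackx, De Schepper and Sommen computed $K_2$ in [2] and gave a recursive algorithm for even $m$ in [3]. Three approaches followed.

* **Gegenbauer series.** De Bie and Xu [4] first proved Theorem 1. They expand the plane wave in Bessel functions and Gegenbauer polynomials, and split each term into monogenic parts. They then derive dimension recursions for three series, treat dimensions two and four, and finish by induction. De Bie and De Schepper [5] extended this to all $p$.
* **Wave equations.** Craddock and Hogan [6] treat $p$ as time. They obtain the even-dimensional kernels by solving wave-type problems on spheres.
* **Laplace transform.** Constales, De Bie and Lian [7] express a Laplace transform of the plane wave through Cauchy kernels. They expand these in spherical monogenics and resum to get Theorem 3. Theorems 1 and 2 follow by Laplace inversion.

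### What is new

The statements are known, and the contribution is the proof. We obtain the dimension recursion directly from the definition of $\Gamma_y$, by the one-line identity (4) below. The proof of Theorems 1 and 2 uses no Gegenbauer expansion, monogenic function, eigenvalue of $\Gamma_y$, solution formula for a wave equation or integral transform. The only special-function facts needed are [9, §§10.6, 10.16]
$$
\sqrt{\pi/2}\,\tilde J_{-1/2}(v)=\cos v,\qquad \tilde J_\mu'(v)=-v\tilde J_{\mu+1}(v). \tag{1}
$$

The simplification comes from using the basis $1,\,yx$ in place of $1,\,x\wedge y$. The three recursions of [4, 5] then become one, and it starts at $m=2$.

The use of $p$ as time is due to [6], and formula (6) below is equivalent to the derivative formulas of [4, 5]. Up to normalization and an additive constant, our operator $L_m$ is the matrix form of the rank-one Cherednik operator studied by van Horssen and van Pruijssen [8], who also relate it to the Dirac operator on spheres. In that setting (4) is a shift relation. No result of [1]–[8] is used below.

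## 2. A $2\times2$ system

At $y=0$ the kernel is $1$ and all formulas read as they do at $x=0$. So fix $x$ and let $y$ range over a sphere $\Sigma$ of positive radius centred at $0$. The operator $\Gamma_y$ is tangent to $\Sigma$, and $\rho$ is constant there. **All derivatives in $u$ are taken with $\rho$ fixed.**

We recall the meaning of $e^{ip\Gamma_y}$. Since $\Gamma_y$ is built from rotation fields, it commutes with the projection onto the Clifford-valued spherical harmonics of each degree. On each of these finite-dimensional spaces, $e^{ip\Gamma_y}$ is the matrix exponential. It is unitary, because each term of $\Gamma_y$ is a product of two commuting skew-adjoint operators. Thus $e^{ip\Gamma_y}$ is an isometry of every Sobolev space on $\Sigma$, and it preserves smoothness.

For smooth $F$ on $\mathbb R\times\Sigma$, uniqueness for linear ODEs in each degree gives
$$
-i\partial_pF=\Gamma_yF\quad\Longrightarrow\quad F(p,\cdot)=e^{ip\Gamma_y}F(0,\cdot). \tag{2}
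$$

**Lemma.** *For smooth scalar functions $f(u)$ and $g(u)$,*
$$
\Gamma_y(f+g\,yx)=(-uf'+\rho g')+\big(-f'+ug'+(m-1)g\big)\,yx. \tag{3}
$$

*Proof.* The definition gives $\Gamma_yu=w$ and
$$
\Gamma_y\,y=-\sum_{j<k}e_je_k(y_je_k-y_ke_j)=\sum_{j<k}(y_je_j+y_ke_k)=(m-1)y .
$$
By the product rule, the left side of (3) is $f'w+g'w\,yx+(m-1)g\,yx$. Now substitute $w=-u-yx$ in the first term and $w\,yx=(xy+u)yx=\rho+u\,yx$ in the second. ∎

Thus $F=f(p,u)+g(p,u)\,yx$ satisfies the equation in (2) whenever
$$
-i\partial_p\begin{pmatrix}f\\ g\end{pmatrix}=L_m\begin{pmatrix}f\\ g\end{pmatrix},\qquad
L_m=\begin{pmatrix}-u&\rho\\-1&u\end{pmatrix}\partial_u+\begin{pmatrix}0&0\\0&m-1\end{pmatrix}.
\tag{$S_m$}
$$
If also $(f,g)=(e^{-iu},0)$ at $p=0$, then $F=K_m^p$.

## 3. Even dimensions

**Dimension two.** Let $m=2$ and $E=-iu\cos p+w\sin p$. We have $\Gamma_yu=w$, and (3) with $f=-u$, $g=-1$ gives $\Gamma_yw=u$. Hence
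$$
-i\partial_pE=u\sin p-iw\cos p=\Gamma_yE .
$$
Everything here lies in the commutative algebra generated by $e_1e_2$. By the chain rule, $e^E$ therefore satisfies the same equation.

Since $w^2=-v^2$, we have
$$
e^E=P+wQ=(P-uQ)-Q\,yx,
$$
where
$$
P=e^{-iu\cos p}\cos(v\sin p),\qquad Q=e^{-iu\cos p}\,\frac{\sin(v\sin p)}{v}.
$$
The elements $1$ and $yx$ are linearly independent when $u^2<\rho$, so by (3) the pair $(P-uQ,-Q)$ solves $(S_2)$ in that range. Both $P$ and $Q$ are even in $v$, hence entire in $(p,u,\rho)$, so the pair solves $(S_2)$ identically. At $p=0$ it equals $(e^{-iu},0)$.

**Raising the dimension.** The commutator $[\partial_u,L_m]$ equals $\operatorname{diag}(-1,1)\,\partial_u$. Therefore
$$
\partial_u\,(L_m+1)=L_{m+2}\,\partial_u . \tag{4}
$$
So $ie^{ip}\partial_u$ maps solutions of $(S_m)$ to solutions of $(S_{m+2})$. It also preserves the initial value $(e^{-iu},0)$. Applying it $n$ times gives
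$$
K^p_{2n+2}=(ie^{ip})^n\Big(\partial_u^n(P-uQ)-(\partial_u^nQ)\,yx\Big). \tag{5}
$$
By the Leibniz rule and $w=-u-yx$, this is
$$
K^p_{2n+2}=(ie^{ip})^n\big(P^{(n)}-nQ^{(n-1)}+wQ^{(n)}\big), \tag{6}
$$
where superscripts denote $u$-derivatives and the middle term is absent for $n=0$.

**Proof of Theorem 1.** Put $\psi_j(u)=\sqrt{\pi/2}\,\tilde J_{j-1/2}(v)$. This is an entire function of $\sigma=u^2/2$, and $v^2=\rho-2\sigma$. By (1),
$$
\psi_0=\cos v,\qquad \psi_1=\frac{\sin v}{v},\qquad \frac{d\psi_j}{d\sigma}=\psi_{j+1}.
$$
Replacing $u$ by $u+h$ adds $uh+h^2/2$ to $\sigma$, so Taylor's theorem gives
$$
\psi_j(u+h)=\sum_{k,l\ge0}\frac{(uh)^k}{k!}\,\frac{(h^2/2)^l}{l!}\,\psi_{j+k+l}(u).
$$
Comparing coefficients of $h^n$, we get
$$
\psi_j^{(n)}=\sum_{0\le2l\le n}\frac{n!}{2^l\,l!\,(n-2l)!}\,u^{n-2l}\,\psi_{j+n-l}. \tag{7}
$$
At $p=\pi/2$ we have $P=\psi_0$, $Q=\psi_1$ and $ie^{ip}=-1$. So (6) reads
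$$
K_{2n+2}=(-1)^{n+1}\big(n\psi_1^{(n-1)}-\psi_0^{(n)}-w\psi_1^{(n)}\big).
$$
By (7), the three terms in the bracket are $\sqrt{\pi/2}$ times $A$, $B$ and $wC$. ∎

**Proof of Theorem 2.** Multiply (6) by $a^n/n!$ and sum over $n$. Since $P$ and $Q$ are entire in $u$, Taylor's theorem gives $P(u+h)+(w-h)Q(u+h)$ with $h=iae^{ip}$. This is the stated expression. ∎

## 4. The Laplace transform in every dimension

This section uses only Section 2. The two terms in Theorem 3 are the Cauchy-kernel terms of [7]. We check directly that each solves $(S_m)$.

**Proof of Theorem 3.** Fix a sign and put
$$
\alpha=i(s\pm r)e^{ip},\qquad \beta=i(s\mp r)e^{-ip},
$$
so that $\alpha\beta=\rho$ and $\alpha+\beta-2u=2iN_\pm$. Substituting $f=\alpha g$ shows that $(\alpha g,g)$ solves $(S_m)$ provided
$$
g-i\partial_pg=(\beta-u)\,\partial_ug=(u-\alpha)\,\partial_ug+mg. \tag{8}
$$
Take $g=e^{i(\nu-1)p}N_\pm^{-\nu}$, with any smooth branch of the power. The chain rule gives
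$$
mg=(\alpha+\beta-2u)\,\partial_ug,\qquad g-i\partial_pg=\tfrac m2\,g+\tfrac12(\beta-\alpha)\,\partial_ug,
$$
and these imply (8).

We use the branch $N_\pm^{-\nu}=e^{\mp i\nu p}(e^{\mp ip}N_\pm)^{-\nu}$, with the principal power on the right. To see that it is smooth for $|u|<r$, suppose that $N_\pm=-\tau e^{\pm ip}$ with $\tau\ge0$. The real parts force $\cos p=0$. The imaginary parts then give $|u|=r+\tau$, a contradiction. On $\Sigma$ we have $|u|\le\sqrt\rho<r$, so this branch is available.

Hence both functions
$$
F_\pm=(\alpha+yx)\,g=i\,(s\pm r-ie^{-ip}yx)\,e^{i\nu p}N_\pm^{-\nu}
$$
satisfy the equation in (2). At $p=0$ their difference is $2ir(s+iu)^{-\nu}$. So (2) gives
$$
e^{ip\Gamma_y}(s+iu)^{-\nu}=\frac{F_+-F_-}{2ir}. \tag{9}
$$

Finally, fix an integer $k>(m-1)/2$. The norm of $e^{-itu}$ in the Sobolev space $H^k(\Sigma)$ is $O((1+t)^k)$. Hence Euler's integral
$$
\int_0^\infty e^{-st}t^{\nu-1}e^{-itu}\,dt=\Gamma(\nu)\,(s+iu)^{-\nu}
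$$
converges absolutely in $H^k(\Sigma)$ and is holomorphic for $\operatorname{Re}s>0$. Both $e^{ip\Gamma_y}$ and evaluation at $y$ are bounded on $H^k(\Sigma)$, so they pass under the integral sign. Applying them and using (9) proves the theorem. ∎
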